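\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\FP}{\mathrm{FP}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Accessibility over commensurated subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group of type $\FP_2$ over some field. We bound the complexity of all reduced splittings of $G$ over finitely generated commensurated subgroups. This extends both Dunwoody's accessibility theorem and the finite-index accessibility theorem of Forester and Martino. For finite-index splittings our bound on the number of vertices is sharp. We also show that finite-index accessibility fails for finitely generated groups, and that a finitely presented group can have infinitely many deformation spaces of irreducible locally finite trees with finitely generated stabilizers.
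\end{abstract}

\maketitle

\section{Introduction}

An accessibility theorem says that a group $G$ cannot be written as the fundamental group of arbitrarily large reduced graphs of groups, once the edge groups are suitably restricted. Such a decomposition is called a \emph{splitting} of $G$.

Dunwoody \cite{dunwoody} proved a theorem of this kind for splittings of almost finitely presented groups over finite subgroups. (Almost finitely presented means of type $\FP_2$ over $\Z_2$.) Finite generation of $G$ is not enough \cite{dunwoody2}, unless the edge groups have bounded order \cite{linnell}. Bestvina and Feighn \cite{bf} extended Dunwoody's theorem to small edge groups. Sela \cite{sela}, Delzant \cite{delzant2} and Weidmann \cite{weidmann} obtained bounds in which the restriction is placed on the stabilizers of long segments instead.

Forester and Martino \cite{fm} treated \emph{finite-index splittings}, those whose Bass--Serre trees are locally finite. They bounded the complexity of the reduced finite-index splittings of an almost finitely presented group, provided that the edge groups are finitely generated. They also showed that this proviso is needed.

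The edge groups in the theorems of Dunwoody and of Forester--Martino have a feature in common. They are \emph{commensurated} in $G$, meaning commensurable with all of their conjugates. Margolis \cite{margolis} proved a form of accessibility for one such subgroup at a time. If $G$ is finitely presented and $H$ is finitely generated and commensurated, then $G$ has a finite splitting over subgroups commensurable with $H$ whose vertex groups split no further over such subgroups.

\medskip

Here we give a single explicit bound that covers all finitely generated commensurated subgroups at once, with no condition on the vertex groups. Put
\[ d_2(G)=\dim H^1(G;\Z_2),\qquad \kappa(G)=\tau(G)+d_2(G). \]
The number $\tau(G)$ counts the triangles needed to present $G$ homologically (Definition \ref{def:tau}). If $G$ has a finite presentation with relators of lengths $l_1,\dots,l_m$, then $\tau(G)\leq\sum_i\max(l_i-2,0)$. Thus $\tau(G)$ is at most Delzant's $T$--invariant \cite{delzant1}.

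\begin{theorem}\label{thm:main}
Let $G$ be a group of type $\FP_2$ over some field. Let $T$ be a non-trivial reduced $G$--tree whose edge stabilizers are finitely generated and commensurated in $G$.
\begin{enumerate}
\item The graph $T/G$ has at most $2\kappa(G)-1$ vertices.
\item If $T$ is locally finite, then $T/G$ has at most $\kappa(G)$ vertices.
\end{enumerate}
The second bound is sharp: for all $i,j\geq0$ with $i+j\geq2$, it is attained by a finitely presented group with $\tau(G)=i$ and $d_2(G)=j$.
\end{theorem}

The number of edges of $T/G$ exceeds the number of vertices by at most $\beta_1(G)-1$, so it is bounded as well. All stabilizers of a locally finite tree are commensurated, and therefore Theorem \ref{thm:main} contains \cite[Theorem 1.1]{fm}. Its hypothesis on $G$ is strictly weaker, since there are groups of type $\FP_2$ over $\mathbb{Q}$ but not over $\Z_2$ \cite{bb}.

\begin{remark}
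The proof in \cite{fm} bounds the number of vertices by $\ell_0+\ell_2+2\dim H^1(L;\Z_2)+\beta_1(G)$. Here $L$ is a finite complex witnessing almost finite presentability, with $\ell_0$ vertices and $\ell_2$ triangles. Our examples of equality in (2) show that (1) is within a factor of two of the best possible bound. We do not know whether that factor is needed. The examples have $\beta_1(G)=0$, and we claim sharpness for the number of edges only in that case.
\end{remark}

There are two natural ways in which one might hope to go further, and we show that both are impossible. The first is to assume only that $G$ is finitely generated, as Linnell, Sela and Weidmann do.

\begin{theorem}\label{thm:fg}
There is a $4$--generated, residually finite, one-ended group $G$ admitting reduced locally finite $G$--trees with finitely generated stabilizers and arbitrarily many orbits of vertices.
\end{theorem}

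The second is to deduce accessibility from a finiteness theorem. A group has at most one deformation space of irreducible locally finite trees with small stabilizers \cite[Lemma 8.5]{gl}. With finitely generated stabilizers there may be several, as for $F_2\times F_2$, but each of them is maximal for domination \cite[Theorem 1.2]{fm}. One might expect a finitely presented group to have only finitely many.

\begin{theorem}\label{thm:infinite}
There is a finitely presented group having infinitely many deformation spaces of irreducible locally finite trees with finitely generated stabilizers. The stabilizers belonging to these spaces are pairwise non-commensurable. The group can be taken to be torsion-free and hyperbolic.
\end{theorem}

So the uniformity in Theorem \ref{thm:main} really does range over infinitely many commensurability classes.

\section{Preliminaries}

General references for this section are \cite{serre,bass,forester}. A \emph{$G$--tree} is a simplicial tree on which $G$ acts without inversions. A subgroup is \emph{elliptic} if it fixes a vertex. The tree is \emph{non-trivial} if $G$ is not elliptic, \emph{minimal} if it has no proper invariant subtree, and \emph{irreducible} if $G$ preserves no vertex, end or pair of ends. A \emph{morphism} is an equivariant map of graphs that collapses no edge.

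If a finitely generated group $H$ acts on a tree $X$ and is not elliptic, then it contains a hyperbolic element. The union $X_H$ of the axes of such elements is the unique minimal $H$--invariant subtree, and $X_H/H$ is finite. Commensurable subgroups have the same axes, and hence the same minimal subtree. If $G$ is finitely generated and a cocompact $G$--tree has finitely generated edge stabilizers, then its vertex stabilizers are finitely generated too.

\begin{definition}[Domination]
A $G$--tree $X$ \emph{dominates} $Y$ if there is an equivariant map $V(X)\to V(Y)$. Equivalently, subgroups that are elliptic in $X$ are elliptic in $Y$. Two cocompact trees lie in the same \emph{deformation space} when each dominates the other.
\end{definition}

The quotient of $G$ by the subgroup generated by all vertex stabilizers of $X$ is $\pi_1(X/G)$. Hence, for cocompact trees with $X$ dominating $Y$,
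\begin{equation}\label{eq:betti}
\beta_1(Y/G)\leq\beta_1(X/G)\leq\beta_1(G).
\end{equation}

\begin{definition}[Reduced trees]
Call a vertex $v$ \emph{firm} if each edge $e$ at $v$ with $G_e=G_v$ projects to a loop in the quotient graph. A $G$--tree is \emph{reduced} if all of its vertices are firm. If $G_e=G_v$ and $e$ does not project to a loop, then shrinking the edges in the orbit of $e$ to points is an \emph{elementary collapse}.
\end{definition}

An elementary collapse leaves the elliptic subgroups unchanged, and finitely many of them turn a cocompact tree into a reduced one. Reduced trees are minimal, and so are cocompact when $G$ is finitely generated.

\begin{definition}[Triangulations]\label{def:tau}
A \emph{triangulation} of $G$ is a connected, locally finite simplicial complex $K$ of dimension at most $2$ with vertex set $G$, invariant under left multiplication, such that $H_1(K;\F)=0$ for some field $\F$. We write $\tau(G)$ for the least number of orbits of triangles in a triangulation of $G$.
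\end{definition}

Suppose $G$ has type $\FP_2$ over $\F$. Then $G$ is finitely generated, and the first homology of its simplicial Cayley graph is spanned over $\F$ by the translates of finitely many edge loops. Fill in each loop by coning from one of its vertices, omitting degenerate simplices, and extend equivariantly. The result is a triangulation, in which a loop of length $l$ accounts for at most $\max(l-2,0)$ orbits of triangles.

Note that $\kappa(G)\geq1$ if $G\neq1$. Indeed, if $\tau(G)=0$ then $K$ is a tree, and the parity of the distance from $1$ to $g$ defines a surjection $G\to\Z_2$.

We need a sharpened version of Dunwoody's resolution lemma \cite[Theorem 1.6]{df}. The construction by tracks is Dunwoody's \cite{dunwoody}, and the use of complexes with one orbit of vertices follows Delzant \cite{delzant1}. The point of the version below is that the loops of the quotient graph and the exceptional vertices are counted against the same quantity $d_2(G)$.

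\begin{lemma}\label{lem:resolution}
Let $G$ have type $\FP_2$ over some field and let $T$ be a $G$--tree. There exist a cocompact $G$--tree $X$, a morphism $\alpha\colon X\to T$, and an invariant set of \emph{marked} vertices of $X$ such that:
\begin{enumerate}
\item the number $\mu$ of orbits of marked vertices satisfies
\[\mu+\beta_1(X/G)\leq\kappa(G);\]
\item an unmarked vertex with non-trivial stabilizer has valence two, and its stabilizer fixes both incident edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a triangulation with $\tau(G)$ orbits of triangles, and choose a vertex $x$ of $T$. On each edge $\{g,h\}$ of $K$ place $d(gx,hx)$ \emph{crossing points}, at the midpoints of that many equal subintervals. Label them in order by the edges of the geodesic $[gx,hx]$. On the boundary of a triangle $\{g,h,k\}$, each edge of the tripod spanned by $gx,hx,kx$ occurs as a label exactly twice. Join these two points by a straight \emph{arc}. The arcs are disjoint and the construction is equivariant. The components of the union of all crossing points and arcs are called \emph{tracks}, and the components of its complement \emph{regions}.

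Each track is labeled by an edge of $T$, and each region is labeled in the evident way by a vertex. A track has two sides, lying in regions labeled by the two endpoints of its label. Let $X$ be the connected graph whose vertices are the regions and whose edges are the tracks. The labels define $\alpha$, and $G$ acts on $X$ cocompactly and without inversions. Counting signed intersections with a track gives a $1$--cocycle on $K$. Since $H^1(K;\F)=0$, no loop crosses a track exactly once. So every track separates $K$, and $X$ is a tree.

The crossing points cut the edges of $K$ into intervals. Call an interval \emph{inner} if both of its ends are crossing points, and \emph{outer} otherwise. The arcs cut each triangle into pieces of three kinds. There is one \emph{central} piece, labeled by the center of the tripod. There are \emph{strips}, bounded by two arcs and two inner intervals. Finally there are \emph{corners}, bounded by one arc and two outer intervals with a common vertex. A side of the triangle having no crossing points lies in the central piece.

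Mark a region $y$ if it contains a central piece, or if
\begin{itemize}
\item[($*$)] some surjection $G_y\to\Z_2$ is trivial on the stabilizer of every edge of $X$ at $y$.
\end{itemize}
At most $\tau(G)$ orbits of regions contain central pieces. Suppose that $m$ orbits satisfy ($*$). In the graph of groups $X/G$, each of the corresponding surjections extends to $G$ by sending the other vertex groups and all stable letters to zero. These $m$ classes in $H^1(G;\Z_2)$ have linearly independent restrictions to the vertex groups, whereas classes coming from the graph $X/G$ vanish on all vertex groups. Hence $m+\beta_1(X/G)\leq d_2(G)$, which proves (1).

For (2), let $y$ be an unmarked region. As it has no central piece, it is made either of inner intervals and strips, or of vertices, outer intervals and corners.

In the first case, the ends of an interval in $y$ have distinct labels $e$ and $e'$. Each arc of a strip joins two ends with the same label. Since $y$ is connected, all of its intervals have the same two labels, the ends labeled $e$ lie on one track, and the ends labeled $e'$ lie on another. So $y$ has valence two in $X$. If $G_y$ interchanged the two edges then ($*$) would hold, so it fixes both.

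In the second case, consider a track adjacent to $y$. Each of its crossing points is the end of an outer interval in $y$, which contains exactly one vertex of $K$. Each of its arcs bounds a corner in $y$, so this vertex is the same all along the track. The stabilizer of the track fixes this vertex and is therefore trivial.

Now let $Z$ be the graph formed by the vertices and the whole edges of $K$ that lie in $y$. It is connected because $y$ is. Its edges lie in no triangle and $H_1(K;\F)=0$, so it is a tree. The group $G_y$ acts simply transitively on its vertices. If $G_y\neq1$, the parity of displacement in $Z$ gives a surjection $G_y\to\Z_2$, and ($*$) holds. Hence $G_y=1$.
\end{proof}

\section{Main results}

We begin with two propositions, and then combine them to prove Theorem \ref{thm:main}. The first replaces the folding argument of \cite{fm}. Comparing the minimal subtrees of commensurable subgroups is also the idea behind \cite[Proposition 3.1]{fm}.

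\begin{proposition}\label{prop:elliptic}
Let $\alpha\colon X\to T$ be a morphism of $G$--trees, with $T$ non-trivial. If a finitely generated commensurated subgroup $H$ of $G$ is elliptic in $T$, then it is elliptic in $X$.
\end{proposition}

\begin{proof}
Suppose not. For $g\in G$ we have $gX_H=X_{gHg^{-1}}=X_H$, so $X_H$ is $G$--invariant. Since $X_H/H$ is finite and $H$ fixes a vertex of $T$, the set $\alpha(X_H)$ is bounded. Thus $G$ has a bounded orbit in $T$, and so has a fixed vertex. This is a contradiction.
\end{proof}

The second proposition counts vertices, by the argument with loops that is used in the proof of \cite[Theorem 1.1]{fm}.

\begin{proposition}\label{prop:count}
Let $X$ and $\mu$ be as in Lemma \ref{lem:resolution}. Let $S$ be a minimal $G$--tree, dominated by $X$, with at least two orbits of vertices. Among the orbits of firm vertices of $S$ whose stabilizers are elliptic in $X$, at most $\mu$ have no loop attached to them in $S/G$.
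\end{proposition}

\begin{proof}
Let $v$ be such a firm vertex. Then $G_v$ does not fix every edge at $v$. Otherwise all of these edges would project to loops, and $S/G$ would have a single vertex. In particular $G_v\neq1$.

We claim that $G_v$ fixes a marked vertex of $X$. If not, then by Lemma \ref{lem:resolution}(2) every vertex fixed by $G_v$ has valence two and has both neighbors fixed by $G_v$. So $G_v$ lies in the kernel $N$ of the action on $X$. The normal subgroup $N$ is elliptic in $S$, and its fixed subtree is $G$--invariant. By minimality $N$ acts trivially on $S$, contrary to the previous paragraph.

Choose an equivariant map $f\colon V(X)\to V(S)$, and let $w$ be a marked vertex fixed by $G_v$. If $f(w)\neq v$, then $G_v$ fixes the first edge of the path from $v$ to $f(w)$. That edge projects to a loop, because $v$ is firm. Thus every orbit in question with no loop is the image of an orbit of marked vertices.
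\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{thm:main}]
We prove a little more. Assume only that $T$ is non-trivial and minimal, with finitely generated commensurated edge stabilizers. We show that the stated bounds hold for the number of orbits of firm vertices. As $\kappa(G)\geq1$, we may suppose that $T/G$ has at least two vertices.

Take $\alpha\colon X\to T$ from Lemma \ref{lem:resolution}, and write $\beta=\beta_1(X/G)$. Let $n$ be the number of vertices of $T/G$ whose groups are not elliptic in $X$. Let $\ell$ be the number of the remaining vertices that have a loop attached. Then $\ell\leq\beta$ by \eqref{eq:betti}. By Proposition \ref{prop:count}, the number of orbits of firm vertices is at most
\begin{equation}\label{eq:count}
\mu+\ell+n.
\end{equation}

If $T$ is locally finite, its vertex stabilizers are finitely generated and commensurated. Then $n=0$ by Proposition \ref{prop:elliptic}, and \eqref{eq:count} is at most $\mu+\beta\leq\kappa(G)$. This proves (2).

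In general, Proposition \ref{prop:elliptic} says that the edge stabilizers of $T$ are elliptic in $X$. This allows the standard refinement of $T$ by $X$ (compare \cite[Proposition 2.2]{jsj}), which we recall. For a representative $v$ of each of the $n$ orbits above, the group $G_v$ is finitely generated, so it has a cocompact minimal subtree $X_{G_v}$. Replace $v$ by a copy of this subtree. Attach each edge $e$ at $v$ to a vertex of the copy fixed by $G_e$, and make these choices equivariantly. The result is a cocompact $G$--tree $\widehat T$.

The vertex stabilizers of $\widehat T$ are elliptic in $X$ by construction. Conversely, let $y$ be a vertex of $X$ and put $v=\alpha(y)$. Then $G_y\subseteq G_v$, and if $v$ has been replaced, $G_y$ fixes the vertex of $X_{G_v}$ nearest to $y$. Hence $\widehat T$ and $X$ have the same elliptic subgroups.

Perform elementary collapses on $\widehat T$ until a reduced tree $R$ is reached. It too has the same elliptic subgroups as $X$, and $\beta_1(R/G)=\beta$. Either $R/G$ has one vertex, or Proposition \ref{prop:count} shows that it has at most $\mu+\beta$ vertices. In both cases it has at most $\kappa(G)$ vertices, and hence at most $\kappa(G)-1+\beta$ edges.

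On the other hand, $R/G$ has at least $\ell+n$ edges. Loops at vertices that were not replaced are still loops in $\widehat T/G$, and loops are never collapsed. This accounts for $\ell$ edges. Also, some edge of each inserted subtree $X_{G_v}$ survives in $R$, since otherwise $G_v$ would be elliptic in $R$ and hence in $X$. This accounts for $n$ more. Therefore \eqref{eq:count} is at most
\[ \mu+\kappa(G)-1+\beta\leq2\kappa(G)-1.\qedhere \]
\end{proof}

\begin{remark}
Bestvina and Feighn \cite{bf} use a weaker notion of reducedness. They ask that $T$ be minimal and that the vertices of valence at most two in $T/G$ be firm. In a finite connected graph with first Betti number $b$ and with $v_1$ vertices of valence one, at most $v_1+2b-2$ vertices have valence three or more. So the proof above also bounds the number of vertices of such a $T/G$. The bound is $4\kappa(G)+2\beta_1(G)-4$ in general, and $2\kappa(G)+2\beta_1(G)-2$ in the locally finite case.
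\end{remark}

\section{Examples}

\subsection*{Sharpness}
Let $G$ be the free product of $i$ copies of $\Z_3$ and $j$ copies of $\Z_2$, where $i+j\geq2$. Then $d_2(G)=j$, and the obvious presentation gives $\tau(G)\leq i$. Place the factors at the vertices of a segment with trivial edge groups. The Bass--Serre tree is reduced and locally finite, with finite stabilizers and $i+j$ orbits of vertices. Now Theorem \ref{thm:main}(2) forces $\tau(G)=i$, and its bound is attained. This completes the proof of that theorem.

\subsection*{A finitely generated group}
We use finite analogues of the generalized Baumslag--Solitar segments of \cite[Section 4]{fm}. They are chosen so that infinitely many of them can be direct factors of one finitely generated group.

\begin{proof}[Proof of Theorem \ref{thm:fg}]
For odd $n\geq5$, consider the segment of groups with vertices $2,3,\dots,n$ in which the group at vertex $i$ is
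\[ \Alt(i)\times\Alt(n+2-i). \]
The edge from $i$ to $i+1$ has group $\Alt(i)\times\Alt(n+1-i)$, with the standard inclusions. All of these inclusions are proper, so the Bass--Serre tree $T_n$ is reduced. It is also locally finite. Let $Q_n$ be the fundamental group, which is infinite and virtually free. The first factor of each vertex group lies in the group at vertex $n$, and the second lies in the group at vertex $2$. So $Q_n$ is generated by these two terminal groups $A_n$ and $B_n$, each isomorphic to $\Alt(n)$.

Let $\Lambda$ be the subgroup of $\prod_n\Alt(n)$, over odd $n\geq5$, generated by the sequence of $3$--cycles $(1\,2\,3)$ and the sequence of $n$--cycles $(1\,2\cdots n)$. B.~H.~Neumann \cite{neumann} proved that $\Lambda$ contains $\bigoplus_n\Alt(n)$. Let $G\subset\prod_nQ_n$ be generated by the copy of $\Lambda$ in $\prod_nA_n$ and the copy in $\prod_nB_n$. It is $4$--generated and residually finite.

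The group $G$ contains the coordinate subgroups $A_n$ and $B_n$, and therefore contains the coordinate subgroup $Q_n$. It follows that $G=Q_n\times N_n$, where $N_n$ is the kernel of the projection to $Q_n$. Being a quotient of $G$, the group $N_n$ is finitely generated. It is also infinite, so $G$ is one-ended. Finally, $G$ acts on $T_n$ through $Q_n$. This action is reduced and has $n-1$ orbits of vertices, and its stabilizers are finite extensions of $N_n$.
\end{proof}

\subsection*{A finitely presented group}
The group in Theorem \ref{thm:infinite} is built from copies of a module placed at the points of $\Z^2$. The relations carry elements of the module along lattice paths. For each $k$, a finite part of the module travels in the direction $(1,k-1)$, while everything else drifts across that direction. The finite part will make a tree branch, and the drift will make its stabilizers finitely generated. The design is suggested by the non-expansive directions of $\Z^2$--subshifts \cite{boylelind}.

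The paths are controlled by a ring. Let $A$ be the unital $\F_2$--algebra generated by units $a,b,r,w$ and an idempotent $e$, subject to the following relations, in which $c=wew$:
\begin{gather*}
ab=ba,\quad ra=ar,\quad rb=abr,\quad w^2=1,\quad wa=bw,\\
ae=ea,\quad re=er=e,\quad ce=ec=wec,\quad c\,rcr^{-1}=ce.
\end{gather*}
This is a finitely presented ring. The last relation yields infinitely many commutation relations, in the manner of Baumslag's trick \cite{baumslag}. Put
\[ f=ce,\qquad f_i=b^ifb^{-i},\qquad g_k=f_0f_k\prod_{0<i<k}(1-f_i)\quad(k\geq1). \]

\begin{lemma}\label{lem:ring}
The $f_i$, for $i\in\Z$, are commuting idempotents. For each $k\geq1$:
\begin{enumerate}
\item the left ideal $Ag_k$ is finite and non-zero;
\item $f_ig_k=g_k$ if $k$ divides $i$, and $f_ig_k=0$ otherwise;
\item $b^kg_k=g_kb^k=g_k$, and the idempotents $b^{-i}g_kb^i$, for $1\leq i\leq k$, are pairwise orthogonal.
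\end{enumerate}
\end{lemma}

\begin{proof}
Put $e_i=b^ieb^{-i}$. The idempotent $c$ commutes with $b=waw$ and with $e$, hence with every $e_i$. So $f_i=ce_i$ is an idempotent commuting with $c$. Next, $re_ir^{-1}=(ab)^ie(ab)^{-i}=e_i$. It follows that $c'=rcr^{-1}$ commutes with every $e_j$, and then so does $b^ic'b^{-i}$. By the last defining relation, $f_i=c\,b^ic'b^{-i}$. Thus $f_i$ commutes with $e_j$, and therefore with $f_j=ce_j$.

Write $g=g_k$. Since $g=fg=f_kg$, each of $c,e,r,w,e_k$ fixes $g$ under left multiplication. The element $b^krb^{-k}=a^{-k}r$ fixes $e_k$ under left multiplication, so it also fixes $g$. Hence $a^kg=g$, and $b^kg=wa^kwg=g$.

The span of the elements $a^ib^jg$ is therefore finite. It is invariant under $a,b,r,w$ and their inverses, because these normalize $\langle a,b\rangle$ and $rg=wg=g$. It is invariant under $e$ too: for $0\leq j<k$, the element $ea^ib^{-j}g=a^ib^{-j}f_jg$ equals $a^ig$ or $0$. So this span is $Ag$.

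To see that $g\neq0$, let $A$ act on the $\F_2$--vector space with basis $(\Z/k)^2$. Let $a,b,r,w$ send $(i,j)$ to $(i+1,j)$, $(i,j+1)$, $(i+j,j)$, $(j,i)$ respectively, and let $e$ be the coordinate projection onto the row $j=0$. Then $c$ projects onto the column $i=0$ and $c'$ onto the diagonal, and all the relations hold. Now $f_j$ projects onto the basis vector $(0,j)$, so $g$ acts as $f$, which is non-zero. This proves (1).

Statement (2) holds for $0\leq i<k$ by the definition of $g$. It follows for all $i$ because $b^k$ acts trivially on $Ag$.

Write $g^{(i)}=b^igb^{-i}$. By (2), $g^{(i)}g$ equals $g$ if $k$ divides $i$, and equals $0$ otherwise. This gives the orthogonality in (3). It also gives $g^{(k)}g=g$ and, on conjugating $g^{(-k)}g=g$, the equation $gg^{(k)}=g^{(k)}$. So $g^{(k)}=g$, and $gb^k=b^kg=g$.
\end{proof}

We use the convention $[x,y]=xyx^{-1}y^{-1}$. Let $\Gamma$ be the Steinberg group $\St_4(A)$. It has generators $x_{ij}(\lambda)$, for distinct $i,j\in\{1,2,3,4\}$ and $\lambda\in A$, which are additive in $\lambda$. They satisfy $[x_{ij}(\lambda),x_{jl}(\lambda')]=x_{il}(\lambda\lambda')$ for $i\neq l$, and $x_{ij}(\lambda)$ commutes with $x_{pq}(\lambda')$ when $j\neq p$ and $i\neq q$. Krsti\'c and McCool \cite[Theorem 3]{km} proved that $\St_n(B)$ is finitely presented whenever $B$ is a finitely presented ring and $n\geq4$. So $\Gamma$ is finitely presented.

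Let $M=A^4$, with standard basis $v_1,\dots,v_4$. The group $\Gamma$ acts on the left by elementary matrices, and this action commutes with right multiplication by $A$. For any $\lambda\in A$, the $\Gamma$--module $M\lambda$ is generated by $v_1\lambda$.

\begin{lemma}\label{lem:fp}
The group $M\rtimes\Gamma$ is finitely presented.
\end{lemma}

\begin{proof}
Let $P_j\subset\Gamma$ be generated by all $x_{pq}(\lambda)$ with $q\neq j$. By the Steinberg relations it suffices to let $\lambda$ range over $1$ and a finite set of ring generators, so $P_j$ is finitely generated. Form a group $E$ from $\Gamma$ by adjoining generators $v_1,\dots,v_4$ and the relations
\[ [P_j,v_j]=1,\qquad [v_i,v_j]=1,\qquad [x_{ij}(1),v_j]=v_i. \]
Then $E$ is finitely presented, and there is a natural map $E\to M\rtimes\Gamma$. We construct its inverse. Let $i,j,l$ be distinct, and recall that
\begin{equation}\label{eq:st}
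x_{ij}(\lambda)\,x_{jl}(\lambda')=x_{il}(\lambda\lambda')\,x_{jl}(\lambda')\,x_{ij}(\lambda).
\end{equation}

Put $v_i^j(\lambda)=[x_{ij}(\lambda),v_j]$. This commutes with $v_p$ for every $p\neq j$. Conjugating $v_l$ by the two sides of \eqref{eq:st}, with $\lambda'=1$, gives $v_i^j(\lambda)v_jv_l=v_jv_i^l(\lambda)v_l$. So $v_i^j(\lambda)$ does not depend on $j$. Call it $v_i(\lambda)$; it commutes with every $v_p$.

If $q\neq i$, then choosing $j\notin\{i,p,q\}$ shows that $x_{pq}(\lambda')$ commutes with $v_i(\lambda)$. Writing $v_p(\lambda')=[x_{pq}(\lambda'),v_q]$ with $q\notin\{i,p\}$, we conclude that $v_i(\lambda)$ commutes with $v_p(\lambda')$ for all $i$ and $p$. Conjugating $v_j$ by $x_{ij}(\lambda)x_{ij}(\lambda')$ now shows that $v_i(\lambda)$ is additive in $\lambda$. Lastly, conjugating $v_l$ by the two sides of \eqref{eq:st} gives
\[ x_{ij}(\lambda)\,v_j(\lambda')\,x_{ij}(\lambda)^{-1}=v_i(\lambda\lambda')\,v_j(\lambda'). \]
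Hence $v_i\lambda\mapsto v_i(\lambda)$ extends to a homomorphism $M\rtimes\Gamma\to E$ that is the identity on $\Gamma$. It is the required inverse.
\end{proof}

Let $s,t$ be a basis of $\Z^2$. For each $z\in\Z^2$ take a copy $M_z$ of $M$, and write $m_z$ for the copy of $m\in M$. Let $W$ be the quotient of the free product of all the $M_z$ by the relations
\begin{equation}\label{eq:transport}
m_z=(mb)_{z+s}\ \text{ for }m\in Mf,\qquad m_z=(mb)_{z+t}\ \text{ for }m\in M(1-f).
\end{equation}
We keep the same notation for images in $W$. The group $\Gamma\times\Z^2$ acts on $W$, with $\Gamma$ acting on each copy and $\Z^2$ translating the subscripts. Define
\[ G=W\rtimes(\Gamma\times\Z^2). \]

This group is finitely presented. Without the relations \eqref{eq:transport}, the semidirect product would be $(M\rtimes\Gamma)*_\Gamma(\Gamma\times\Z^2)$, which is finitely presented by Lemma \ref{lem:fp}. Both sides of each relation in \eqref{eq:transport} are additive and $\Gamma$--equivariant in $m$. So all of them follow from the two with $z=0$ and $m=v_1f$ or $m=v_1(1-f)$.

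Now fix $k\geq2$. Define $\chi_k\colon\Z^2\to\Z$ by $\chi_k(t)=1$ and $\chi_k(s)=1-k$. Its kernel is generated by $p_k=s+(k-1)t$. For $h\in\Z$, let $\Sigma_h$ be the strip
\[ \Sigma_h=\{z\in\Z^2\mid h-k<\chi_k(z)\leq h\}. \]
By Lemma \ref{lem:ring}, $\varepsilon=\sum_{i=1}^kb^{-i}g_kb^i$ is an idempotent that commutes with $b$ and $f$. Put $U=Mg_k$ and $M'=M(1-\varepsilon)$. Then $U$ is finite and non-zero, and as $\Gamma$--modules
\[ M=Ub\oplus Ub^2\oplus\dots\oplus Ub^k\oplus M'. \]
Let $W'\subset W$ be the subgroup generated by all the $M'_z$.

\begin{lemma}\label{lem:drift}
For every $h$, the group $W'$ is generated by the $M'_z$ with $z\in\Sigma_h$.
\end{lemma}

\begin{proof}
Fix $z\in\Z^2$, and let $N$ be large. For a sequence $\omega=(\omega_i)_{-N\leq i<N}$ of zeros and ones, let $q_\omega$ be the product of the $f_i$ with $\omega_i=1$ and the $1-f_i$ with $\omega_i=0$. These idempotents sum to $1$ and commute with $\varepsilon$. So it suffices to treat $m_z$ for non-zero $m\in M'q_\omega$.

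Suppose that $\omega$ has two successive ones, in positions $i$ and $i+j$. Then $q_\omega=q_\omega\,b^ig_jb^{-i}$. By Lemma \ref{lem:ring}(2), the ones of $\omega$ occupy exactly the positions congruent to $i$ modulo $j$. Moreover $j\neq k$, as otherwise $q_\omega(1-\varepsilon)=0$. Thus $\omega$ has at most one entry equal to $1$, or its ones are evenly spaced at a distance $j\neq k$.

For $-N\leq i<N$, the element $mb^i$ lies in $Mf$ if $\omega_i=1$, and in $M(1-f)$ if $\omega_i=0$. Define a path $z_{-N},\dots,z_N$ with $z_0=z$ by letting $z_{i+1}-z_i$ be $s$ in the first case and $t$ in the second. By \eqref{eq:transport},
\[ m_z=(mb^i)_{z_i}\in M'_{z_i}\qquad(-N\leq i\leq N). \]

Along either half of the path, $\chi_k$ increases by $N-k\nu$, where $\nu$ is the number of ones in that half of $\omega$. If there is at most one $1$, or if $j>k$, both increments are at least $N/(k+1)-k$. If $j<k$, both are at most $k-N/(k-1)$. Hence, for $N$ large enough in terms of $k$, $z$ and $h$ only, the two ends of the path lie on opposite sides of $\Sigma_h$. One step changes $\chi_k$ by at most $k-1$, so some $z_i$ lies in $\Sigma_h$.
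\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Continue with $k$ fixed. For $u\in U$, Lemma \ref{lem:ring} shows that $ub^k=u\in Mf$, and that $ub^i\in M(1-f)$ for $1\leq i<k$. So, restricted to $M\varepsilon$, the relations \eqref{eq:transport} amount to
\[ (ub^i)_z=(ub^{i+1})_{z+t}\quad(1\leq i<k),\qquad (ub^k)_z=(ub)_{z+s}. \]
These preserve the number $h=\chi_k(z)+k-i$. The pairs $(z,i)$ with a given value of $h$ correspond bijectively to the points $z\in\Sigma_h$. The relations link them into a single bi-infinite path, of period $p_k$. Hence the subgroups $(Ub^i)_z$ with a given $h$ all coincide in $W$. Call this common subgroup $U_h$. Translation by $z$ carries $U_h$ to $U_{h+\chi_k(z)}$, respecting the maps from $U$.

For each $z\in\Sigma_h$, the group $U_h$ lies in the abelian group $M_z$. By Lemma \ref{lem:drift} it centralizes $W'$. Since $W$ is generated by $W'$ and the $U_h$, and $W'$ is invariant under $\Gamma\times\Z^2$, the subgroup $W'$ is normal in $G$.

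We can therefore obtain a presentation of $\Pi=W/W'$ by killing the $M'_z$ in the presentation of $W$. What remains of $M_z$ is $U_{\chi_k(z)}\times\dots\times U_{\chi_k(z)+k-1}$. Thus $\Pi$ is the free product of copies $U_h$ of $U$, for $h\in\Z$, modulo the relations $[U_h,U_{h'}]=1$ for $|h-h'|<k$.

Let $\Gamma_k$ be the kernel of the action of $\Gamma$ on $U$, and let $\overline\Gamma=\Gamma/\Gamma_k$, a finite group. Both $\Gamma_k$ and $p_k$ act trivially on $\Pi$. Hence $N_k=W'\rtimes(\Gamma_k\times\langle p_k\rangle)$ is normal in $G$, and
\[ G/N_k=\Pi\rtimes(\overline\Gamma\times\Z). \]
Comparing presentations shows that $G/N_k$ is an HNN extension of the finite group $(U_0\times\dots\times U_{k-1})\rtimes\overline\Gamma$. The stable letter $t$ conjugates $(U_0\times\dots\times U_{k-2})\rtimes\overline\Gamma$ to $(U_1\times\dots\times U_{k-1})\rtimes\overline\Gamma$. Both of these subgroups have index $|U|\geq2$. So the Bass--Serre tree $T_k$ is locally finite and irreducible, and its stabilizers in $G$ are finite extensions of $N_k$.

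The group $N_k$ has finite index in $W'\rtimes(\Gamma\times\langle p_k\rangle)$. By Lemma \ref{lem:drift}, the latter is generated by $\Gamma$, by $p_k$, and by the elements $(v_1(1-\varepsilon))_z$, where $z$ runs over representatives of the $k$ cosets of $\langle p_k\rangle$ in $\Sigma_0$. So $N_k$ is finitely generated, and so are the stabilizers of $T_k$.

Now let $j,k\geq2$ be distinct. The element $p_k$ acts trivially on $T_k$. In the HNN extension $G/N_j$, its exponent sum in the stable letter is $\chi_j(p_k)=k-j\neq0$, so it is hyperbolic in $T_j$. Hence $T_j$ and $T_k$ lie in different deformation spaces, and their stabilizers are not commensurable.

Finally, the Rips construction \cite{rips} provides a torsion-free hyperbolic group mapping onto $G$ with finitely generated kernel. Its actions on the trees $T_k$ have all the same properties.
\end{proof}

\end{document}
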